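\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\begin{center}
{\bf\Large Sharp growth conditions for empirical norms\\[2pt]
of additive functions,\\[4pt]
with application to causal order estimation}
\end{center}
\begin{center}
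Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The order of $p$ variables in a Gaussian structural equations model can be estimated by additive least squares. Van de Geer (2014) gave the sufficient conditions $p^3=o(n)$ under an entropy bound, and $p^{1+4\alpha}\log n=o(n)$ for incoherent classes of smoothness $1/(2\alpha)$. With variances bounded away from zero, we replace these by $p^2\log p=o(n)$ and $p^{1+\alpha}=o(n)$. Both are sharp. In the first setting the estimator is minimax optimal: at identifiability gap $\xi$, of order $p^2\log p/\xi^2$ observations are sufficient, and necessary for every estimator. In the second, the least squares criterion can degenerate when $n$ is a small multiple of $p^{1+\alpha}$. The additive model is allowed to be wrong. On the way we find the worst-case rate of convergence of empirical norms of additive functions.

\section{Introduction}

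Let $X_1,\ldots,X_n$ be i.i.d.\ vectors in $\R^p$, $2\le p\le n$, with law $P$ and empirical measure $P_n$. Write $\|f\|^2:=Pf^2$, $\|f\|_n^2:=P_nf^2$, and $\X_j$ for the $j$-th coordinate function. A class $\F_0$ of functions on $\R$, containing zero, generates the additive classes
$$\F:=\Bigl\{f(x)=\sum_{k=1}^pf_k(x_k):\ f_k\in\F_0\Bigr\},\qquad \F(R):=\{f\in\F:\ \|f\|\le R\}.$$
We ask how large $p$ may be if $\|\cdot\|_n$ is to stay close to $\|\cdot\|$ on $\F(R)$.

The question comes from causal inference. For a permutation $\pi$, regress variable $\pi_j$ additively on $\pi_1,\ldots,\pi_{j-1}$, with components in $\F_0$. Let $\hat\sigma_j^2(\pi)$ be the residual mean square and $\sigma_j^2(\pi)$ its theoretical version. \cite{BPE} estimate the causal order by a minimizer $\hat\pi$ of $\sum_j\log\hat\sigma_j(\pi)$. We measure its error by the excess score
$$\Ex(\pi):=L(\pi)-\min_{\pi'}L(\pi'),\qquad L(\pi):=\frac1p\sum_{j=1}^p\log\sigma_j(\pi).$$
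If every wrong order has excess score above $\xi$, then $\Ex(\hat\pi)\le\xi$ implies that $\hat\pi$ is correct.

Theorem 6.1 of \cite{vdG} treats fixed $\xi$ in five cases, each requiring a certain quantity to be $o(n)$. The table lists these quantities and those which suffice for $\Ex(\hat\pi)\to0$ by our Theorem \ref{dag.thm}. Here $0<\alpha<1$ is the entropy or approximation exponent, $N$ is the size of a dictionary, and $\theta>0$ is arbitrary.
\begin{center}
\begin{tabular}{lll}
Case & \cite{vdG} & this paper\\ \hline
1. entropy bound & $p^3$ & $p^2\log p$\\
2. incoherence and interpolation & $p^{3-(1-\alpha)^2}$ & $p^{2-(1-\alpha)^2}\log p$\\
3. convex hull & $p^2\log^4n$ & $p^2\log(2N)\log n$\\
4. linear span & $pN^2\log n$ & $\{pN^{1+\theta}+N^2(p\wedge\log n)\}\log n$\\
5. linear approximation & $p^{1+4\alpha}\log n$ & $p^{1+\alpha}$
\end{tabular}
\end{center}
We assume that the residual variances stay away from zero, and in Cases 4 and 5 also the noise variances. No lower bound is stated in \cite{vdG}, but without one no estimator is uniformly consistent, even for $p=3$. With it, the gap $\xi$ is at most of order $1/p$. Both facts are in Lemma \ref{gap.lem}. For large $p$, a result for fixed $\xi$ should therefore be read as a result on the excess score, and exact recovery calls for the dependence on $\xi$.

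In Case 1 we determine this dependence. The minimax rate for the excess score is $p\sqrt{\log p/n}$, the minimax sample size for exact recovery is of order $p^2\log p/\xi^2$, and $\hat\pi$ attains both (Theorems \ref{dag.thm} and \ref{lower.thm}). The same rate is the exact worst-case one for the empirical norm. This answers, for that case, the question of sharpness raised after Theorem 2.3 of \cite{vdG}. In Case 5, which covers Sobolev and H\"older balls, the condition $p^{1+\alpha}=o(n)$ cannot be relaxed to $p^{1+\alpha}={\cal O}(n)$ for $\hat\pi$ (Theorem \ref{interpolation.thm}).

Other comparisons of empirical and theoretical norms for additive functions are in \cite{MGB}, \cite{Wahl} and \cite{TZ}. They are designed for sparse models, as is the high-dimensional theory of \cite{BPE}. We assume no sparsity.

Our general tool, Theorem \ref{square.thm}, is an inequality of the type proved by \cite{Rud} for Euclidean balls and by \cite{GMPT} for uniformly convex bodies. Its proof describes a function by the mistakes of an online algorithm, as in \cite{Zhang}. The key idea of charging the mistakes at all scales to one potential is due to \cite{BIK}, who obtain sharp restricted isometry bounds at fixed distortion with it. Case 3 at fixed accuracy is close to their result. We use potentials that add up over components, and a randomized correction step which avoids a loss in the accuracy.

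Section \ref{norm.sec} treats empirical norms and Section \ref{ls.sec} least squares. Section \ref{dag.sec} has the results on order estimation, and Section \ref{conclusion.sec} lists what is left open. Tools and proofs are in Sections \ref{tools.sec} and \ref{proofs.sec}.

Throughout, $B\ge1$, $R$ and $\alpha,\theta\in(0,1)$ are fixed. Positive constants $c,C$ may depend on these and change between appearances. Everything else may vary with $n$. We write $|\cdot|$ for a Euclidean or Hilbert norm and $|\cdot|_\infty$ for the maximum norm. Vectors are multiplied coordinatewise, and suprema are assumed measurable.

\section{Bounds for the empirical norm}\label{norm.sec}

\subsection{A substitute for the entropy integral}

\begin{definition}
For $0\in T\subset\R^n$, let $\Gamma(T)$ be the infimum of all $\gamma$ for which there is a convex $C^2$ function $\Psi$ on $\R^n$ with
$$\Psi(0)\le\gamma,\qquad \Psi(v)\ge\sup_{g\in T}\langle v,g\rangle,\qquad \partial_i^2\Psi(v)\le\gamma\qquad\text{for all }v,i.$$
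For a class $\G\ni0$ of functions, $\Gamma_n(\G):=\Gamma(\{(g(X_i))_{i\le n}:g\in\G\})$.
\end{definition}

Unlike the entropy integral, $\Gamma$ is subadditive for sums of classes.

\begin{lemma}\label{gamma.lem}
(i) $\Gamma$ is monotone, positively homogeneous and unchanged by taking convex hulls. For finite or countable Minkowski sums, $\Gamma(\sum_lT_l)\le\sum_l\Gamma(T_l)$.

(ii) If $z_{i,k}$ lies in a Hilbert space ${\cal H}_k$ ($i\le n$, $k\le m$), then
$$\Gamma\Bigl(\Bigl\{\Bigl(\sum_k\langle\beta_k,z_{i,k}\rangle\Bigr)_{i\le n}:\ \sum_k|\beta_k|\le1\Bigr\}\Bigr)\le\sqrt{2\log(em)}\,\max_{i,k}|z_{i,k}|.$$
In particular $\Gamma(T)\le\sqrt{2\log(e|T|)}\max_{g\in T}|g|_\infty$ for finite $T$.

(iii) All $g\in T$ have $|g|_\infty\le3\Gamma(T)$. For a standard Gaussian or Rademacher vector $\zeta$ and $y\in\R^n$, we have $\EE\sup_{g\in T}|\langle\zeta y,g\rangle|\le3\Gamma(T)|y|$.
\end{lemma}

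Put $\Z(\G):=\sup_{g\in\G}\bigl|\|g\|_n^2-\|g\|^2\bigr|$.

\begin{theorem}\label{square.thm}
Let $0\in\G$, $\sup_{g\in\G}\|g\|\le R$ and $\delta^2:=\EE\Gamma_n^2(\G)\log(2n)/n$. Then $\EE\Z(\G)\le C(R\delta+\delta^2)$, with $C$ universal.
\end{theorem}

\subsection{Additive functions}

Let $P_k$ be the $k$-th marginal of $P$, with $L_2$-norm $\|\cdot\|_k$, and let $H$ denote metric entropy. We use the entropy condition
\begin{equation}\label{entropy.eq}
\sup_{g\in\F_0}\|g\|_\infty\le B,\qquad H(u,\F_0,\|\cdot\|_\infty)\le Bu^{-2\alpha},\quad u>0,
\end{equation}
and the incoherence condition
\begin{equation}\label{incoherence.eq}
\sum_k\|f_k\|_k^2\le B\Bigl\|\sum_kf_k(\X_k)\Bigr\|^2\qquad\text{for all }f_1,\ldots,f_p\in\F_0.
\end{equation}
The noise condition is that, after relabelling the variables, for all $k$
\begin{equation}\label{noise.eq}
X_{1,k}\mid X_{1,1},\ldots,X_{1,k-1}\ \sim\ {\cal N}(m_k,\sigma_k^2),\qquad |m_k|\le B,\quad 1/B\le\sigma_k\le B.
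\end{equation}
Here $m_k$ is any function of the earlier variables and $\sigma_k$ is constant.

\begin{theorem}\label{additive.thm}
Define $d_n$ in the following cases.

{\bf Case 1.} Assume (\ref{entropy.eq}). Put $d_n:=p^2\log p$.

{\bf Case 2.} Assume (\ref{entropy.eq}), (\ref{incoherence.eq}), and $\|g\|_\infty\le B\|g\|_k^{1-\alpha}$ for all $g\in\F_0$ and $k$. Put $d_n:=p^{2-(1-\alpha)^2}\log p$.

{\bf Case 3.} Let $\F_0$ be the signed convex hull of $N$ functions bounded by $B$. Put $d_n:=p^2\log(2N)\log n$.

{\bf Case 4.} Let $\F_0$ be a linear space of dimension $N$. Assume (\ref{incoherence.eq}), (\ref{noise.eq}), and $\|g\|_\infty\le BN\|g\|_k$ for all $g\in\F_0$ and $k$. Put $d_n:=\{pN^{1+\theta}+N^2(p\wedge\log n)\}\log n$.

{\bf Case 5.} For every $r\ge1$, let $\F_0$ be within uniform distance $Br^{-1/(2\alpha)}$ of a linear space $V_r$ of bounded functions with $\dim V_r\le r$. Assume (\ref{incoherence.eq}), (\ref{noise.eq}), and $\|g\|_\infty\le B(1+\|g\|_k)$ for all $g\in\F_0$ and $k$. Put $d_n:=p^{1+\alpha}\log p$.

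In each case, $\EE\Z(\F(R))\le C\sqrt{d_n/n}$ whenever $d_n\le n$. In Case 5, moreover, $\EE\Z(\F(R))\to0$ as soon as $p^{1+\alpha}=o(n)$.
\end{theorem}

\begin{remark}\label{cases.rem}
Apart from (\ref{noise.eq}), these assumptions follow from those of the corresponding cases in \cite{vdG}. We state incoherence in the form used in the proofs there. The sup-norm bounds in Cases 4 and 5 follow from the bounded dictionary and the eigenvalue condition assumed there.

If $\F_0$ is bounded by $B$, Case 5 needs (\ref{incoherence.eq}) only with $\sum_k\var f_k(\X_k)$ on the left. Its approximation condition holds for H\"older and Sobolev balls of smoothness $1/(2\alpha)$ on an interval, the latter by \cite{Kashin}.
\end{remark}

The rate in Case 1 is attained by linear functions of bounded variables. See the end of the proof of Theorem \ref{lower.thm}(a),(b).

\section{Least squares without a correct model}\label{ls.sec}

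For $j\notin S\subset\{1,\ldots,p\}$ let
$$\sigma^2(j|S):=\inf_{f_k\in\F_0}\Bigl\|\X_j-\sum_{k\in S}f_k(\X_k)\Bigr\|^2,$$
and define $\hat\sigma^2(j|S)$ in the same way with $\|\cdot\|_n$.

\begin{theorem}\label{ls.thm}
Let $\F_0$ be convex, let $\max_jP\exp(\X_j^2/B^2)\le2$, and assume one of the cases of Theorem \ref{additive.thm}. If $d_n=o(n)$, then
$$\max_{j,S}\bigl|\hat\sigma^2(j|S)-\sigma^2(j|S)\bigr|={\cal O}_\PP\bigl(\sqrt{d_n/n}\bigr).$$
In Case 5 the left side is $o_\PP(1)$ as soon as $p^{1+\alpha}=o(n)$.
\end{theorem}

\section{Application to directed acyclic graphs}\label{dag.sec}

\subsection{The model and the estimator}

\begin{definition}\label{sem.def}
We call $P$ a bounded Gaussian structural equations model if, for some permutation $\pi^0$,
$$X_{1,\pi_j^0}=f_j^0(X_{1,\pi_1^0},\ldots,X_{1,\pi_{j-1}^0})+\varepsilon_j,\qquad j=1,\ldots,p,$$
with independent $\varepsilon_j\sim{\cal N}(0,\sigma_j^2)$, where $0<\sigma_j\le B$ and $\|f_j^0\|_\infty\le B$. Here $f_1^0$ is a constant. We write $\Pi_0$ for the set of permutations admitting a representation with independent Gaussian noise.
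\end{definition}

The $f_j^0$ need not be additive. We set $\sigma_j(\pi):=\sigma(\pi_j|\{\pi_1,\ldots,\pi_{j-1}\})$, and likewise $\hat\sigma_j(\pi)$. The estimator $\hat\pi$ is any minimizer of $\hat L(\pi):=p^{-1}\sum_j\log\hat\sigma_j(\pi)$.

\subsection{Identifiability}

\begin{condition}\label{gap.cond}
$L(\pi)-L(\pi^0)>\xi$ for all $\pi\notin\Pi_0$ and $\pi^0\in\Pi_0$.
\end{condition}

\begin{condition}\label{var.cond}
$\sigma_j(\pi)\ge1/B$ for all $j$ and $\pi$.
\end{condition}

The first is Condition 6.1 of \cite{vdG}. A condition like the second is used by \cite{BPE}.

\begin{lemma}\label{gap.lem}
(i) If both conditions hold and some permutation is not in $\Pi_0$, then $\xi\le2\log(2B^2)/p$.

(ii) There is a convex class $\F_0$, belonging to Cases 1 and 3, with the following property. For $p=3$, all large $n$ and every estimator $\tilde\pi$, some model of Definition \ref{sem.def} with $B=7$ satisfies Condition \ref{gap.cond} with $\xi=1/10$ and has $\PP(\tilde\pi\notin\Pi_0)\ge1/3$.
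\end{lemma}

\subsection{Consistency}

\begin{theorem}\label{dag.thm}
Assume the model of Definition \ref{sem.def}, Condition \ref{var.cond}, and one of the cases of Theorem \ref{additive.thm} with $\F_0$ convex.

(a) If $d_n=o(n)$, then $\Ex(\hat\pi)={\cal O}_\PP(\sqrt{d_n/n})$.

(b) If Condition \ref{gap.cond} holds with $0<\xi\le1$ and $d_n=o(n\xi^2)$, then $\PP(\hat\pi\notin\Pi_0)\to0$.

(c) In Case 5, $p^{1+\alpha}=o(n)$ implies $\Ex(\hat\pi)=o_\PP(1)$. It thus implies $\PP(\hat\pi\notin\Pi_0)\to0$ under Condition \ref{gap.cond} with $1/\xi={\cal O}(1)$.
\end{theorem}

\subsection{Optimality}

Let ${\cal P}(\F_0)$ consist of the models of Definition \ref{sem.def} that satisfy Condition \ref{var.cond}. Let ${\cal P}(\F_0,\xi)$ consist of those that also satisfy Condition \ref{gap.cond}.

\begin{theorem}\label{lower.thm}
Let $B$ be a large enough constant. There are fixed convex classes $\F_0^*$ and $\F_0^{**}$ satisfying (\ref{entropy.eq}), and constants $c,p_0$, such that for $p\ge p_0$ and every estimator $\tilde\pi$ the following hold.

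(a) Some $P\in{\cal P}(\F_0^*)$ has $\PP\bigl(\Ex(\tilde\pi)\ge c\min\{1,p\sqrt{\log p/n}\}\bigr)\ge1/3$.

(b) If $0<\xi\le c/p$ and $n\le cp^2\log p/\xi^2$, some $P\in{\cal P}(\F_0^*,\xi)$ has $\PP(\tilde\pi\notin\Pi_0)\ge1/3$.

(c) If $p$ is odd and $n\le cp^2$, some $P\in{\cal P}(\F_0^{**})$ with all noise variances equal to one has $\PP(\Ex(\tilde\pi)\ge c)\ge1/3$.
\end{theorem}

By Lemma \ref{gap.lem}(i), part (b) covers all possible gaps, up to a constant factor. The obstruction is that an additive function of norm one can have size $p$ on an event of probability $p^{-2}$. The models in (a) and (b) have small noise variances, which Case 1 allows. Part (c) shows that the exponent 2 does not rely on this. As $\F_0^{**}$ is one-dimensional, it also shows that incoherence cannot be dropped from Case 5.

For Case 5 itself, let $\Phi$ be the standard normal distribution function and take the Sobolev class
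\begin{equation}\label{sobolev.eq}
\F_0=\Bigl\{\sum_{r\ge1}b_r\psi_r:\ \sum_rr^{1/\alpha}b_r^2\le1\Bigr\},\qquad \psi_r(x):=\sqrt2\cos(2\pi r\Phi(x)).
\end{equation}
Let the model consist of $\lfloor p/4\rfloor$ independent pairs $(U,\psi_1(U)+\varepsilon)$, with $U$ and $\varepsilon$ independent standard normal. The remaining variables are isolated and standard normal.

\begin{theorem}\label{interpolation.thm}
This correctly specified model satisfies Condition \ref{var.cond} and Case 5, in the form of Remark \ref{cases.rem}. Its excess score is $\log2/(2p)$ times the number of reversed pairs. If $p\to\infty$ and $n\le cp^{1+\alpha}$, then with probability tending to one every permutation has $\hat L(\pi)=-\infty$, and so is a minimizer.
\end{theorem}

\section{Conclusion}\label{conclusion.sec}

Under an entropy condition alone, unrestricted additive least squares is minimax optimal for order estimation, including the logarithmic factor. For incoherent smooth classes its threshold is $p^{1+\alpha}$.

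We do not claim that the bounds in Cases 2--4 are optimal. In Case 5 the lower bound concerns the threshold for $\hat\pi$, and neither other estimators nor the dependence on $\xi$. The models of Theorem \ref{lower.thm} are not additive, and faster rates may be possible when the additive model is correct.

\section{Technical tools}\label{tools.sec}

\subsection{Symmetrization and comparison}

Let $\epsilon_i$ be Rademacher and $\zeta_i$ standard normal variables, all independent and independent of the data. Define
$$\Rad({\cal S}):=\EE_\epsilon\sup_{s\in{\cal S}}\Bigl|\frac1n\sum_i\epsilon_is(X_i)\Bigr|,\qquad W_n({\cal S}):=\EE\sup_{s\in{\cal S}}\Bigl|\frac1{\sqrt n}\sum_i\zeta_is(X_i)\Bigr|.$$
Then $\EE\sup_{\cal S}|(P_n-P)s|\le2\EE\Rad({\cal S})\le CW_n({\cal S})/\sqrt n$. The comparison of Rademacher with Gaussian averages also holds given the data. The contraction inequality says that $\Rad(\varphi\circ{\cal S})\le2\Rad({\cal S})$ for 1-Lipschitz $\varphi$ with $\varphi(0)=0$. For these facts, Gaussian concentration, and the inequalities of Dudley, Khintchine and Sudakov--Fernique, see \cite{LT}.

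The next lemma turns $\log n$ into $\log p$.

\begin{lemma}\label{reduction.lem}
Let $b\ge1$, $0<\alpha'<1$, and let $U\ge1$ be a function with $PU^4\le p^b$. Suppose that $\{s/U:s\in{\cal S}\}$ is bounded by $p^b$ and has sup-norm entropy at most $p^bu^{-2\alpha'}$. Then for some $b'=b'(b,\alpha')$ we have $W_n({\cal S})\le W_m({\cal S})+C$ for all $n,m\ge p^{b'}$.
\end{lemma}

\subsection{Deviation inequalities}

Let $\xi_i$ be independent centred Hilbert space valued variables, with $|\xi_i|\le K$ and $\sum_i\EE\langle\beta,\xi_i\rangle^2\le|\beta|^2$ for all $\beta$. Talagrand's inequality \citep{Massart} gives, for $Y=|\sum_i\xi_i|$,
\begin{equation}\label{talagrand.eq}
\PP\bigl(Y>C(\EE Y+\sqrt x+Kx)\bigr)\le e^{-x},\qquad x>0.
\end{equation}
Let $a_k\in[0,K]$ be adapted, with conditional means summing to at most $S$. Since $e^x\le1+2x$ on $[0,1]$,
\begin{equation}\label{adapted.eq}
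\EE\exp\Bigl(\sum_ka_k/K\Bigr)\le\exp(2S/K).
\end{equation}
Hence $\PP(\sum_ka_k>2S+Kx)\le e^{-x}$, and the maximum of $n$ such sums has mean at most $2S+K\log n$.

\subsection{Fano's inequality and two facts from approximation theory}

Let $a$ be uniform on $M$ values, and let the data have law $Q_a^{\otimes n}$ with ${\rm KL}(Q_a,Q_0)\le\kappa$. By Fano's inequality, a data-dependent list of at most $M_0<M$ values contains $a$ with probability at most
\begin{equation}\label{fano.eq}
(n\kappa+\log2)/\log(M/M_0).
\end{equation}
By John's theorem, a $d$-dimensional normed space has a Euclidean norm lying between the given norm and $\sqrt d$ times it. By Kashin's theorem, for $s>1/2$ the unit ball of the periodic Sobolev space $W_2^s$ is within uniform distance $C_sr^{-s}$ of some $r$-dimensional space \citep{Kashin,Tem}.

\section{Proofs}\label{proofs.sec}

\subsection{Proofs for Section \ref{norm.sec}}

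{\bf Proof of Lemma \ref{gamma.lem}.} Let $\Psi$ be admissible for $T$ and $\gamma$. For $g\in T$ put $D(v):=\Psi(v)-\langle v,g\rangle$. Then $D\ge0$, $D(0)\le\gamma$ and
\begin{equation}\label{step.eq}
D(v+te_i)\le D(v)+t(\partial_i\Psi(v)-g_i)+\gamma t^2/2.
\end{equation}
Thus $|\partial_i\Psi(0)-g_i|\le\sqrt2\gamma$. This also holds for $g=0$, so $|g|_\infty\le3\gamma$. Averaging over one coordinate at a time gives
\begin{equation}\label{average.eq}
\EE\Psi(v+\zeta y)\le\Psi(v)+\gamma|y|^2/2.
\end{equation}
For $|y|=1$, each of the two one-sided suprema in (iii) is therefore nonnegative with mean at most $3\gamma/2$. This proves (iii).

For subadditivity, add the functions $\Psi_l$. The series converges locally in $C^2$ if $\sum_l\gamma_l<\infty$, because $\Psi_l(0)$, the entries of $\nabla\Psi_l(0)$ and all second derivatives are bounded by $\sqrt2\gamma_l$. The rest of (i) is immediate.

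For (ii), scale to $\max|z_{i,k}|=1$ and take
$$\Psi(v):=\frac1\lambda\log\sum_k\exp\sqrt{1+\lambda^2\Bigl|\sum_iv_iz_{i,k}\Bigr|^2}.$$
It is convex, dominates $\max_k|\sum_iv_iz_{i,k}|$, and has $\Psi(0)=\log(em)/\lambda$ and $\partial_i^2\Psi\le2\lambda$. Choose $2\lambda^2=\log(em)$. \done

{\bf Proof of Theorem \ref{square.thm}.} We show that if $0\in T\subset\R^n$ and $|g|\le\rho$ on $T$, then for a standard Gaussian vector $\zeta$
\begin{equation}\label{quadratic.eq}
\EE\sup_{g\in T}|\langle\zeta,g^2\rangle|\le C\rho\,\Gamma(T)\sqrt{\log(2n)}.
\end{equation}
Applied given the data, this yields
$$\EE\Z(\G)\le CW_n(\{g^2\})/\sqrt n\le C\delta\sqrt{R^2+\EE\Z(\G)}.$$
As $\EE\Z(\G)\le R^2+9\EE\Gamma_n^2(\G)$ may be assumed finite, the theorem follows. The same bound then holds for $W_n(\{g^2\})/\sqrt n$.

For (\ref{quadratic.eq}) we may take $T$ finite and, by scaling, $\Psi$ admissible with $\gamma=1$. Put $J:=\lceil\log_2(2n)\rceil$ and $u_k:=2^{-k}$. Let $\omega$ be an infinite list of independent Rademacher vectors, independent of $\zeta$.

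{\it Step 1: a code for $g$.} Start at $v=0$ and run stages $k=0,\ldots,J$, without resetting $v$. At any moment of stage $k$, write $h:=\nabla\Psi(v)$ and $w_i:=h_i1\{|h_i|>2u_k\}$. Repeat the first applicable instruction.
\begin{itemize}
\item[(A)] If $|g_i-h_i|>u_k$ for some $i$, take the first such $i$ and add $u_k\sign(g_i-h_i)e_i$ to $v$. Record $i$ and the sign.
\item[(B)] If $|w(g-h)|>u_k|w|/\sqrt J$, take the next vector $\epsilon$ of $\omega$. Put $z:=\epsilon w/|w|$ and $\eta:=u_k/(4\sqrt J)$. Add $\pm\eta z$ to $v$, with the sign of $\langle z,g-h\rangle$. Record this sign.
\item[(C)] Otherwise set $w^{(k)}:=w$ and end the stage.
\end{itemize}
Two more bits record which instruction was used. Let $\ell_k$ be the total number of bits at the end of stage $k$. Given $\omega$, these bits determine $w^{(0)},\ldots,w^{(k)}$.

{\it Step 2: its length.} By (\ref{step.eq}), instruction (A) lowers $D$ by at least $u_k^2/2$. It costs $J+2$ bits.

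For (B), let $Q(y):=\Psi(v+y)-\Psi(v)-\langle h,y\rangle\ge0$. The change in $D$ is at most
$$Q(\eta z)+Q(-\eta z)-\eta|\langle z,g-h\rangle|.$$
By (\ref{average.eq}), the first two terms together have conditional mean at most $\eta^2$. By Khintchine's inequality, $|\langle z,g-h\rangle|$ has conditional mean at least $u_k/\sqrt{2J}\ge2\eta$. So (B) lowers $D$ by at least $u_k^2/(16J)$ on average. It costs three bits.

Since $D\ge0$ and $D(0)\le1$, these guaranteed decreases have expected sum at most one. The procedure thus ends almost surely. Using $\sum_{k\ge l}u_k^2\le2u_l^2$, we get for every $g\in T$
\begin{equation}\label{length.eq}
\EE_\omega\sum_{k=0}^Ju_k^2\ell_k\le CJ.
\end{equation}

{\it Step 3: its accuracy.} At the end of stage $k$ we have $|g-h|_\infty\le u_k$. Where $w_i=0$, this gives $|g_i|\le3u_k$. Elsewhere $|w_i|\le2|g_i|$ and $|g_i+h_i|\le5|w_i|/2$. As (B) does not apply,
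$$|g^2-(w^{(k)})^2|^2\le\sum_ig_i^41\{|g_i|\le3u_k\}+25u_k^2\rho^2/J.$$
This also holds for $k=-1$ and $w^{(-1)}:=0$, since $|g|_\infty\le3$. Note that $\sum_ku_k^{-2}g_i^41\{|g_i|\le3u_k\}\le12g_i^2$. With $\Delta_k:=(w^{(k)})^2-(w^{(k-1)})^2$ we obtain
\begin{equation}\label{accuracy.eq}
\sum_{k=0}^Ju_k^{-2}|\Delta_k|^2\le C\rho^2,\qquad |g^2-(w^{(J)})^2|\le C\rho/n.
\end{equation}

{\it Step 4: the union bound.} Given $\omega$, each bit string that ends a stage determines one vector $\Delta$. Let $\Xi$ be the supremum of $|\langle\zeta,\Delta\rangle|/(|\Delta|\sqrt\ell)$ over such strings with $\Delta\ne0$, where $\ell$ is the length. Then $\PP(\Xi>t\mid\omega)\le\sum_{\ell\ge1}2^{\ell+1}e^{-t^2\ell/2}$, so $\EE\Xi^2\le C$. By (\ref{accuracy.eq}) and Cauchy--Schwarz,
$$|\langle\zeta,g^2\rangle|\le C\rho\,\Xi\Bigl(\sum_ku_k^2\ell_k\Bigr)^{1/2}+C\rho|\zeta|/n.$$
Take for $g$ the maximizer in (\ref{quadratic.eq}). It is independent of $\omega$, so (\ref{length.eq}) applies. One more use of Cauchy--Schwarz proves (\ref{quadratic.eq}). \done

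{\bf Proof of Theorem \ref{additive.thm}: the rates.} We bound $\Gamma_n:=\Gamma_n(\F(R))$ by Lemma \ref{gamma.lem}.

{\bf Case 1.} Let $u_l:=B2^{-l}$. For $g\in\F_0$, let $g^{(l)}$ be a nearest point of a minimal $u_l$-net, except that $g^{(l)}:=0$ if $\|g\|_\infty\le u_l$. Then $g=\sum_{l\ge1}(g^{(l)}-g^{(l-1)})$. The $l$-th increments are bounded by $3u_l$, and there are at most $\exp(Cu_l^{-2\alpha})$ of them. Hence $\Gamma_n\le Cp\sum_lu_l^{1-\alpha}\le Cp$.

{\bf Case 2.} For $f\in\F(R)$ we have $\sum_k\|f_k\|_k^2\le C$. So at most $Cu_l^{-2/(1-\alpha)}$ components have $\|f_k\|_\infty>u_l$, and only these have a nonzero $l$-th increment. Each such increment lies in a fixed set of at most $p\exp(Cu_l^{-2\alpha})$ functions on $\R^p$. With $u_*:=p^{-(1-\alpha)/2}$,
$$\Gamma_n\le C\sum_{u_l\le u_*}pu_l^{1-\alpha}+C\sum_{u_l>u_*}u_l^{1-2/(1-\alpha)}\bigl(u_l^{-\alpha}+\sqrt{\log p}\bigr)\le Cp^{1-(1-\alpha)^2/2}.$$

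{\bf Case 3.} Here $\Gamma_n\le Cp\sqrt{\log(2N)}$ directly.

{\bf Case 4.} Under (\ref{noise.eq}), $P_k$ is a mixture of the conditional laws of $X_{1,k}$. The density ratio of any two of these is at most $\Lambda(x):=\exp(C(1+|x|))$. Thus
\begin{equation}\label{domination.eq}
\text{each conditional law is at most }\nu_k:=\Lambda P_k,\qquad P_k\Lambda^q\le C_q\ \text{ for all }q<\infty.
\end{equation}
Let $\phi_k$ be the vector of an $L_2(P_k)$-orthonormal basis of $\F_0$, and $\kappa_k:=|\phi_k|^2$. Then $\kappa_k\le B^2N^2$ and $P_k\kappa_k=N$. H\"older's inequality gives $\nu_k\kappa_k\le CN^{1+\theta}$. By (\ref{incoherence.eq}), the coefficient vector of $f\in\F(R)$ has norm at most $C$. Lemma \ref{gamma.lem}(ii) with $m=1$ and (\ref{adapted.eq}) give
$$\EE\Gamma_n^2\le C\,\EE\max_i\sum_k\kappa_k(X_{i,k})\le C\{pN^{1+\theta}+N^2(p\wedge\log n)\}.$$

{\bf Case 5.} The components of $f\in\F(R)$ satisfy $\|f_k\|_\infty\le C$ and $\sum_k\var f_k(\X_k)\le C$. This is the only use of (\ref{incoherence.eq}). Put $N:=p^\alpha$. We construct Hilbert space valued maps $\phi_k$ such that every $f\in\F(R)$ can be written as
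\begin{equation}\label{representation.eq}
f(x)=Pf+\sum_k\langle\beta_k,\phi_k(x_k)\rangle,\qquad\sum_k|\beta_k|^2\le C.
\end{equation}
With $\kappa_k:=|\phi_k|^2$ and some $a=a(\alpha)\in(0,1)$, they will satisfy, for all $\beta$ and all sets $A$,
\begin{equation}\label{features.eq}
P_k\langle\beta,\phi_k\rangle^2\le|\beta|^2,\qquad \kappa_k\le Cp^{1+\alpha/2},\qquad P_k(\kappa_k1_A)\le CNP_k(A)^a.
\end{equation}

Let ${\cal W}_0$ be spanned by $V_1$ and the constants, and let ${\cal W}_l:=V_{2^l}+V_{2^{l-1}}$ for $l\ge1$. John's theorem gives Euclidean norms on ${\cal W}_l$ with $\|w\|_\infty\le|w|_l\le2^{(l+1)/2}\|w\|_\infty$. Put $\lambda:=1/\alpha-1$, $\tau:=(\lambda\wedge1)/2$ and
$$q_l:=p\,2^{-l\lambda}\max\{2^l/N,\,N/2^l\}^\tau.$$
Since $pN^{-\lambda}=N$, geometric summation gives
$$\sum_lq_l\le Cp^{1+\alpha/2},\qquad \sum_{2^l>yN}q_l\le CNy^{-\lambda-\tau}\quad(0<y\le1).$$
Consider the Hilbert space of sequences $\beta=(w_l)$, $w_l\in{\cal W}_l$, with
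$$|\beta|^2:=P_k\Bigl(\sum_lw_l\Bigr)^2+\sum_l|w_l|_l^2/q_l<\infty.$$
Let $\phi_k(x)$ represent the functional $\beta\mapsto\sum_lw_l(x)$. Successive approximation gives $f_k-P_kf_k=\sum_lw_l$ with $|w_l|_l^2\le C2^{-l\lambda}$. Hence $|\beta_k|^2\le\var f_k(\X_k)+C/p$, which is (\ref{representation.eq}).

The first bound in (\ref{features.eq}) is clear, and the second follows from $\kappa_k\le\sum_lq_l$. For the third, consider the subspace where $w_l=0$ for $2^l\le yN$. The projection of $\phi_k(x)$ on it has squared norm at most $\sum_{2^l>yN}q_l$. Its orthogonal complement has dimension at most $4yN$, and so contributes at most $4yN$ by the first bound. Thus
$$P_k(\kappa_k1_A)\le CN\bigl(y+P_k(A)y^{-\lambda-\tau}\bigr).$$
Take $a:=1/(1+\lambda+\tau)$ and $y:=P_k(A)^a$.

Let $\vartheta:=a/20$. Define the level of $x$ in coordinate $k$ as the least integer $t\ge0$ with $\kappa_k(x)\le2^tN$ and $\Lambda(x)\le2^{\vartheta t}$. Let $A_{k,t}$ be the set of points of level $t$. Markov's inequality gives $P_k(A_{k,t})\le C2^{-t}$, so
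\begin{equation}\label{levels.eq}
\nu_k(\kappa_k1_{A_{k,t}})\le CN2^{(\vartheta-a)t}.
\end{equation}
Hence $\nu_k\kappa_k\le CN$. As in Case 4, $\EE\Gamma_n^2\le C(p^{1+\alpha}+p^{1+\alpha/2}\log n)$.

{\bf Conclusion of the five cases.} Theorem \ref{square.thm} now gives the rates in Cases 3 and 4. It gives those in Cases 1, 2 and 5 when $n$ is at most a fixed power of $p$. In these three cases the components lie in a bounded class with sup-norm entropy at most $Cu^{-(1+\alpha)}$. (In Case 5, cover a ball of $V_r$ with $r\asymp u^{-2\alpha}$.) So Lemma \ref{reduction.lem} applies to $\{f^2:f\in\F(R)\}$ with $U=1$, and extends the bound $W_n\le C\sqrt{d_n}$ to all larger $n$. \done

{\bf Proof of Theorem \ref{additive.thm}: removing the logarithm in Case 5.} If $n>p^2$, then $d_n/n\to0$. So let $n\le p^2$ and $\rho:=\sqrt{pN/n}\to0$. Then $p\to\infty$. Put
$$\gamma:=(1-\alpha)/4,\qquad \varepsilon:=\min\{\alpha/2,\gamma/4\},\qquad t_*:=\lfloor\varepsilon\log_2p\rfloor,\qquad D_t:=N2^{-at}.$$
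Fix a representation (\ref{representation.eq}) for each $f$, the zero one for $f=0$. All classes below are indexed by $f\in\F(R)$.

{\it Step 1: martingale parts.} For $t\le t_*$ let $\phi_{k,t}:=2^{-\vartheta t/2}\phi_k1_{A_{k,t}}$. Let $\mu_{k,t}$ be the conditional mean of $\phi_{k,t}(\X_k)$ given the earlier coordinates, and $\eta_{k,t}:=\phi_{k,t}(\X_k)-\mu_{k,t}$. By (\ref{domination.eq}), (\ref{features.eq}) and (\ref{levels.eq}), the conditional second moment operator of $\phi_{k,t}(\X_k)$ has norm at most 1 and trace at most $CD_t$. Consequently the same holds for $\eta_{k,t}$, and $|\mu_{k,t}|\le1$. Also $|\eta_{k,t}|\le K:=2\sqrt{p^\varepsilon N}$. With $b:=p^{\varepsilon-1/2}$ define
$$\beta_k':=\beta_k1\{|\beta_k|\le b\},\qquad M_t:=\sum_k\langle\beta_k',\eta_{k,t}\rangle,\qquad F_t:=f-\sum_{t'<t}2^{\vartheta t'/2}M_{t'}.$$

The remainder $G:=F_{t_*+1}$ is $Pf$ plus three terms, which we bound by Lemma \ref{gamma.lem}(ii).
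\begin{itemize}
\item The part of $\sum_k\langle\beta_k,\phi_k\rangle$ on levels above $t_*$. By (\ref{adapted.eq}) and (\ref{levels.eq}) it has $\EE\Gamma_n^2\le C(p^{1-(a-\vartheta)\varepsilon}N+p^{1+\alpha/2}\log n)$.
\item The part of $\sum_k\langle\beta_k-\beta_k',\phi_k\rangle$ on levels up to $t_*$. As $\sum_k|\beta_k-\beta_k'|\le C/b$, it has $\Gamma_n^2\le Cp^{1-\varepsilon}N\log p$.
\item The term $\sum_k\langle\beta_k',\sum_t2^{\vartheta t/2}\mu_{k,t}\rangle$. It has $\Gamma_n^2\le Cp^{1+\vartheta\varepsilon}$.
\end{itemize}
Therefore
\begin{equation}\label{remainder.eq}
\EE\Gamma_n^2(\{G\})\le Cp^{1-a\varepsilon/2}N.
\end{equation}
Cauchy--Schwarz gives $\EE\Rad(\{M_t\})\le C\sqrt{pD_t/n}=C\rho2^{-at/2}$. Since $F_t=G+\sum_{t\le t'\le t_*}2^{\vartheta t'/2}M_{t'}$, Lemma \ref{gamma.lem}(iii) shows that
\begin{equation}\label{rad.eq}
\EE\Rad(\{M_t\})\le Cr_t,\qquad\EE\Rad(\{F_t\})\le Cr_t,\qquad r_t:=\rho2^{-at/4}.
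\end{equation}

{\it Step 2: $M_t$ has few large values.} Let $n_t:=\lceil pD_t\rceil$ and $T_t^2:=C\log(en/n_t)$. We claim that, on an event $\Omega$ with $\PP(\Omega^c)\le Ce^{-p^\gamma}\log p$,
\begin{equation}\label{top.eq}
\sum_{i\in I}M_t^2(X_i)\le n_tT_t^2\qquad\text{for all }f,\ t\le t_*,\ |I|\le n_t.
\end{equation}
We split test vectors by the size of their entries, as in \cite{ALPT}.

Fix $t$ and consider the seminorm $S(v):=\sup_f|\sum_iv_iM_t(X_i)|$. For fixed $v$ with $|v|\le1$, put $Y_k:=|\sum_iv_i\eta_{k,t}(X_i)|$. Then $S(v)\le\sup_f\sum_k|\beta_k'|Y_k$. Given the first $k-1$ columns of the data, the summands of $Y_k$ are independent and centred, and $Y_k^2$ has mean at most $CD_t$. By (\ref{talagrand.eq}),
$$Y_k\le C\bigl(\sqrt{D_t}+\sqrt{E_k}+K|v|_\infty E_k\bigr),$$
with adapted $E_k\ge0$ whose conditional tails are at most $e^{-x}$. As $\EE\exp(\sum_kE_k/2)\le2^p$ and $D_t\ge1$, with probability at least $1-e^{-x}$
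\begin{equation}\label{flat.eq}
S(v)\le C\bigl(\sqrt{pD_t}+\sqrt x+bK|v|_\infty(p+x)\bigr).
\end{equation}
If $v$ has at most $m$ nonzero entries, then $Y_k^2\le mK^2$. So (\ref{adapted.eq}) gives, with the same probability,
\begin{equation}\label{sparse.eq}
S^2(v)\le C\sum_kY_k^2\le C(pD_t+mK^2x).
\end{equation}
On a given support of size $m$, the convex body $\{|v|\le1,\ |v|_\infty\le h\}$ has a $1/2$-net in its own norm with at most $5^m$ points. Take $x:=Cm\log(en/m)$ and a union bound over nets and supports. Up to a factor 2, both bounds then hold for all such $v$, with $h$ in place of $|v|_\infty$, except with probability $e^{-m}$.

Let $m_j:=\lceil p^{j\gamma}\rceil\wedge n_t$. Split a unit vector with at most $n_t$ nonzero entries into its $m_1$ largest entries, those of rank in $(m_1,m_2]$, and so on. There are at most $2/\gamma+1$ pieces. Recall that $D_t\ge Np^{-\varepsilon}$. For the first piece use (\ref{sparse.eq}), where
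$$m_1K^2x\le Cp^{2\gamma+\varepsilon}N\log p\le CpD_t.$$
For piece $j+1$ use (\ref{flat.eq}) with $m=m_{j+1}$ and $h=m_j^{-1/2}$. Here
$$(bKhp)^2\le4p^{1+3\varepsilon-\gamma}N\le4pD_t,\qquad (bKh)^2x\le Cp^{3\varepsilon+\gamma+\alpha-1}\log p\le C.$$
As $x\le Cn_t\log(en/n_t)$, every piece has $S^2\le Cn_t\log(en/n_t)$. This proves (\ref{top.eq}).

{\it Step 3: summing over levels.} We have
$$f^2=G^2+\sum_{t\le t_*}2^{\vartheta t/2}M_tH_t,\qquad H_t:=F_t+F_{t+1}.$$
Let $\hat R:=\sup_f\|f\|_n$. Let $\bar M_t$ be $M_t$ clipped at $\pm T_t$, and $\bar H_t$ be $H_t$ clipped at $\pm r_t^{-1/2}$. On $\Omega$, fewer than $n_t$ of the values $|M_t(X_i)|$ exceed $T_t$. Hence
$$\|M_t-\bar M_t\|_n\le2T_tr_t,\qquad \|M_t\|_n\le2T_t,\qquad \|H_t\|_n\le2\hat R+C2^{\vartheta t/2}T_t,$$
and
$$P_n|M_tH_t-\bar M_t\bar H_t|\le2T_tr_t\|H_t\|_n+T_tr_t^{1/2}\|H_t\|_n^2.$$
Write $4\bar M_t\bar H_t$ as a difference of two squares. Contraction and (\ref{rad.eq}) then give $\EE\Rad(\{\bar M_t\bar H_t\})\le C(T_t+r_t^{-1/2})r_t$. Since $T_t^2\le C\log(e/r_t)$,
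$$2^{\vartheta t/2}\,\EE\bigl[\Rad(\{M_tH_t\})1_\Omega\bigr]\le C2^{3\vartheta t/2}r_t^{1/3}(1+\EE\hat R^2).$$
These terms sum to at most $C\rho^{1/3}(1+\EE\hat R^2)$, because $3\vartheta/2<a/12$.

On $\Omega$ we also have $\|G\|_n\le\hat R+Cp^{\vartheta\varepsilon/2}\sqrt{\log p}$. By (\ref{quadratic.eq}) and (\ref{remainder.eq}), $\EE[\Rad(\{G^2\})1_\Omega]\le C\rho(1+\EE\hat R^2)$. Off $\Omega$ we use $\|f\|_\infty\le Cp$. Altogether
$$\EE\Z(\F(R))\le C\rho^{1/3}\bigl(1+R^2+\EE\Z(\F(R))\bigr)+Cp^2\PP(\Omega^c),$$
and so $\EE\Z(\F(R))\to0$. \done

\subsection{Proof for Section \ref{ls.sec}}

{\bf Proof of Theorem \ref{ls.thm}.} Take $R:=5B$ and let $\Gamma_n$ and $\hat R$ be as above. By Bernstein's inequality, $\max_j|(P_n-P)\X_j^2|={\cal O}_\PP(\sqrt{\log p/n})$. With probability tending to one, $\max_j\|\X_j\|_n\le2B$ and $\Z(\F(R))<9B^2$.

On this event, any $f\in\F$ with $\|\X_j-f\|_n\le\|\X_j\|_n$ has $\|f\|_n\le4B$. It then lies in $\F(R)$, for otherwise $Rf/\|f\|\in\F(R)$ would violate the bound on $\Z$. So the infimum defining $\hat\sigma^2(j|S)$ may be restricted to $\F(R)$. The same is plainly true for $\sigma^2(j|S)$. Their difference is at most
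$$\max_j|(P_n-P)\X_j^2|+2\sup_{s\in{\cal S}}|(P_n-P)s|+\Z(\F(R)),\qquad {\cal S}:=\{\X_jf:\ j\le p,\ f\in\F(R)\}.$$

Given the data, $\sup_f|n^{-1/2}\sum_i\zeta_iX_{i,j}f(X_i)|$ has mean at most $3\Gamma_n\|\X_j\|_n$, by Lemma \ref{gamma.lem}(iii). It is Lipschitz in $\zeta$ with constant $\hat R\max_{i,j}|X_{i,j}|$. Gaussian concentration, a union bound over $j$ and Cauchy--Schwarz give
$$W_n^2({\cal S})\le C\,\EE\Gamma_n^2+C\log p\,\log n\;\EE\hat R^2.$$
This is at most $Cd_n$ in Cases 3 and 4, and in the other cases when $n$ is at most a power of $p$. Lemma \ref{reduction.lem} with $U=1+\max_j|\X_j|$ covers larger $n$. In Case 5 with $n\le p^2$, the bound is at most $Cp^{1+\alpha}$. Theorem \ref{additive.thm} completes the proof. \done

\subsection{Proofs for Section \ref{dag.sec}}

{\bf Proof of Theorem \ref{dag.thm}.} The coordinates are uniformly sub-Gaussian, so Theorem \ref{ls.thm} applies with a larger $B$. By Condition \ref{var.cond}, its bounds carry over to $\max_\pi|\hat L(\pi)-L(\pi)|$. The excess score $\Ex(\hat\pi)$ is at most twice this maximum. Under Condition \ref{gap.cond}, $\hat\pi\notin\Pi_0$ implies $\Ex(\hat\pi)>\xi$. \done

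For the lower bounds we first reduce to a discrete problem. Fix a measurable $\phi=(\phi_1,\phi_2):\R\to[-1,1]^2$ with two properties. Near $1/2$ it equals $(0,\sign(x-1/2))$. For every rational $z\in[-1,1]^2$, every neighbourhood of every integer contains an open interval on which $\phi=z$. Put
$$\F_0^*:=\{\langle\beta,\phi\rangle:\ |\beta|_\infty\le1\}.$$
This is the signed convex hull of $\phi_1\pm\phi_2$, and it satisfies (\ref{entropy.eq}).

By a {\it table} we mean a finitely valued random array $(Y_k,z_k)_{k\le p}$ of targets and features, of the following kind. The root has $Y_1=1/2$ and $z_1=(0,w_1)$, with $w_1$ a fair sign. For $k\ge2$, $Y_k$ is an integer in $[-6,6]$, and $z_k$ is a rational point of $[-1,1]^2$ with mean zero. The residual variances of a table are
$$\sigma^2(j|S):=\min_{|\beta_k|_\infty\le1}\EE\Bigl(Y_j-\sum_{k\in S}\langle\beta_k,z_k\rangle\Bigr)^2.$$
For the root they all equal $1/4$.

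\begin{lemma}\label{table.lem}
Let $n$, $\eta>0$ and finitely many tables with laws $Q_a$ be given. For each $a$, let $\prec_a$ be a partial order on $\{1,\ldots,p\}$ with least element 1. There are randomly chosen models $P_a$ as in Definition \ref{sem.def}, with $B=7$, such that:

(i) $\Pi_0$ is the set of linear extensions of $\prec_a$;

(ii) with probability at least $1-\eta$, all residual variances of $P_a$ for the class $\F_0^*$ are within $\eta$ of those of the table;

(iii) the law of the sample, averaged over $P_a$, is within total variation distance $\eta$ of the image of $Q_a^{\otimes n}$ under a Markov kernel that does not depend on $a$.
\end{lemma}

{\bf Proof.} For each value $(y,z)$ taken by a non-root variable, choose a point $x(y,z)$ close to $y$ around which $\phi=z$. Let $\X_1\sim{\cal N}(1/2,\sigma^2)$, and cut the line into $2K$ intervals of equal probability. Attach to each interval an independent draw from $Q_a$, conditioned on $w_1$ being the sign of $x-1/2$ there. Once drawn, these make $(Y_k,z_k)$ a step function of $\X_1$. Fix $t$ not an endpoint of the intervals, and set
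$$\X_k:=x(Y_k,z_k)+\tau\sum_{l\prec_ak}1\{\X_l>t\}+\varepsilon_k,\qquad\varepsilon_k\sim{\cal N}(0,\sigma^2),\quad k\ge2.$$
Choose the distances $|x(y,z)-y|$, then $\sigma$, then $1/K$, then $\tau>0$ sufficiently small.

By the law of large numbers, the second moments of $(\X_k,\phi(\X_k))_k$ are then close to those of the table with high probability. This gives (ii). Except with probability $n^2/K$, the $n$ observed roots fall in different intervals, and so use independent draws. The effect of $\tau$ in total variation tends to zero with $\tau$. This gives (iii).

Linear extensions clearly belong to $\Pi_0$. Conversely, the last variable of a permutation in $\Pi_0$ is Gaussian given the others. If $l$ has a successor, the log-density jumps at $x_l=t$ for almost all values of the other coordinates. Indeed, the jump is $\tau\sigma^{-2}\sum_{k\succ_al}x_k$ plus a finitely valued function. So the last variable is maximal for $\prec_a$. Integrate it out and repeat to get (i). \done

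{\bf Proof of Lemma \ref{gap.lem}.} (i) Some $\pi^0\in\Pi_0$ and $\pi\notin\Pi_0$ differ by an adjacent transposition. Their scores differ in two terms only, and every $\sigma_j(\cdot)$ lies in $[1/B,2B]$.

(ii) Take independent fair signs $w_1,s,w$ and an independent indicator $\iota$ with mean $q=n^{-2}$. Put
$$Y_2=w_1+\iota s,\qquad Y_3=w_1+\iota(s+w),\qquad z_2=(0,\iota w),\qquad z_3=0.$$
The product of the residual variances is $q^2/4$ for the order $(1,2,3)$, and at least twice that for any other. So the gap is at least $(\log2)/6>1/10$. Exchanging variables 2 and 3 gives a second table, within total variation distance $q$ of the first. Apply Lemma \ref{table.lem} with the orders $(1,2,3)$ and $(1,3,2)$ and small $\eta$. The two sample laws are within $1/n+2\eta$ of each other, and the claim follows. \done

{\bf Proof of Theorem \ref{lower.thm}(a),(b).} We build tables in which about $\sqrt p$ very different orders are tied, and the probability of one rare event breaks the tie.

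{\it Step 1: the variables.} Choose powers of two $m$ and $r$ with $p/4<m\le p/2$ and $p/8<r^2\le p/2$. There are $m$ {\it bulk} variables, cut into $r$ consecutive blocks of equal size. Let $h_1,\ldots,h_m\in\{\pm1\}^m$ be the Walsh functions. Let ${\cal A}$ index the $r-1$ nonconstant ones that are constant on blocks.

For $a\in{\cal A}$, choose an ordering $l(a,1),\ldots,l(a,r)$ of the blocks which lists those with $h_a=1$ first. We require that, for every other $b\in{\cal A}$, the partial sums of the block values of $h_b$ along this ordering are at most $C\sqrt{r\log r}$ in absolute value. Since $h_b$ is balanced on both halves, random orderings of the halves achieve this, by Hoeffding's inequality for sampling without replacement. Put $l(a,r+1):=r+1$.

There are also $r^2-1$ {\it gates} $(a,t)$, with $a\in{\cal A}$ and $1\le t\le r+1$, and the root. Any remaining variables are {\it fillers}.

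{\it Step 2: the tables.} Take independent fair signs $s,s',s''$, $u_1,\ldots,u_{r+1}$ and $w_1,\ldots,w_p$. Let $h$ be an independent random vector. Under $Q_0$ it equals each Walsh function with probability $m^{-2}$, and is zero otherwise. Under $Q_a$, $a\in{\cal A}$, mass $\delta m^{-2}$ is moved from $h_a$ to zero, where $0<\delta\le1$. Bounding by the $\chi^2$-divergence,
\begin{equation}\label{kl.eq}
{\rm KL}(Q_a,Q_0)\le2\delta^2/m^2.
\end{equation}

The second feature of variable $k$ is its own sign $w_k$. The first feature is $s/m+s'h(k)/2$ for a bulk variable, $u_{l(a,t)}$ for gate $(a,t)$, and zero otherwise. Each non-root variable {\it needs} certain signs.
\begin{itemize}
\item The first variable of block $l$ needs $u_l$. Any other bulk variable needs the own sign of its predecessor in the block.
\item Gate $(a,1)$ needs $u_{r+1}$ and $w_1$.
\item Gate $(a,t)$, $t\ge2$, needs the own signs of gate $(a,t-1)$ and of the last variable of block $l(a,t-1)$.
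\item A filler needs $w_1$.
\end{itemize}
The target is the sum of the needed signs plus one more term. That term is $3s$ for bulk variables, $4s''$ for the gates $(a,1)$, and $s''$ for the rest. In a given order, a need is {\it unmet} if no earlier variable has that sign as a feature.

{\it Step 3: the scores.} By independence, each residual variance is a base value plus the number of unmet needs. The base value is 16 for the gates $(a,1)$, and 1 for other gates and fillers. For a bulk variable preceded by the set $S$ of bulk variables, the base value under $Q_a$ is the minimum over $\beta\in[-1,1]^S$ of
$$\Bigl(3-\frac1m\sum_k\beta_k\Bigr)^2+\frac{|\beta|^2}{4m}-\frac{\delta\langle\beta,h_a\rangle^2}{4m^2}.$$
All partial derivatives are at most $-3/m$. So the minimum is at $\beta=1_S$, and equals
$$v_{|S|}-\frac{\delta\langle1_S,h_a\rangle^2}{4m^2},\qquad v_i:=\Bigl(3-\frac im\Bigr)^2+\frac i{4m}\in[4,9].$$

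Consider the product, over all non-root variables, of residual variance divided by base value. The earliest bulk variable or gate has an unmet need other than $w_1$. The product equals $17/16$ if the only unmet need is $u_{r+1}$ at a single gate $(b,1)$. Otherwise it is at least $10/9$.

Let $\Pi^b$ be the set of orders of the first kind. In such an order each chain of gates appears in increasing $t$. The first gate to carry $u_{r+1}$ must then be $(b,r+1)$, and all other chains start after it. Hence the order runs
$$\text{root},\ (b,1),\ \text{block }l(b,1),\ (b,2),\ \ldots,\ \text{block }l(b,r),\ (b,r+1),$$
followed by any interleaving of the other chains, with fillers anywhere after the root. Conversely, all these orders are in $\Pi^b$. So $\Pi^b$ is the set of linear extensions of a partial order $\prec_b$.

Let $S_i$ be the set of the first $i$ bulk variables in $\pi$, and $G_a(\pi):=m^{-3}\sum_{i<m}\langle1_{S_i},h_a\rangle^2$. Taking logarithms, the score under $Q_a$ has the form
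\begin{equation}\label{score.eq}
L_a(\pi)=L_0+{\rm pen}_a(\pi)-{\rm gain}_a(\pi),\qquad c\delta G_a(\pi)\le{\rm gain}_a(\pi)\le C\delta G_a(\pi).
\end{equation}
Here $L_0$ is constant. The penalty vanishes on $\bigcup_b\Pi^b$ and is at least $c/p$ elsewhere. The gain is constant on each $\Pi^b$. By Step 1 and Parseval's identity,
\begin{equation}\label{gain.eq}
G_a\ge\frac1{24}\ \text{ on }\Pi^a,\qquad G_a\le\frac{C\log r}r\ \text{ on }\Pi^b\ (b\ne a),\qquad \sum_aG_a(\pi)\le1\ \text{ for all }\pi.
\end{equation}

{\it Step 4: conclusion.} For (a), take $\delta:=c_1\min\{1,p\sqrt{\log p/n}\}$ with $c_1$ small. By (\ref{score.eq}) and (\ref{gain.eq}), there are constants $c_2,c_3$ such that an order with excess score below $c_2\delta$ under $Q_a$ has $G_a\ge c_3$. Any given order does so for at most $1/c_3$ values of $a$. By (\ref{fano.eq}) and (\ref{kl.eq}), for large $p$ and uniform $a$, any randomized estimator has excess score at least $c_2\delta$ with probability at least $1/2$. Lemma \ref{table.lem} with small $\eta$ transfers this to structural equations models, with $c_2\delta/2$ and probability $1/3$. Condition \ref{var.cond} holds on the event in (ii), since the residual variances of the tables are at least $1/4$.

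For (b), by (\ref{score.eq}) and (\ref{gain.eq}) every order outside $\Pi^a$ has excess score at least $\min\{c\delta,\ c/p-C\delta\}$ under $Q_a$. Take $\delta$ to be a large constant times $\xi$. If $p\xi$ is small enough, this minimum is at least $2\xi$. The models of Lemma \ref{table.lem} have $\Pi_0=\Pi^a$, and on the event in (ii) they lie in ${\cal P}(\F_0^*,\xi)$. The sets $\Pi^a$ are disjoint, so (\ref{fano.eq}) with $M_0=1$ gives the claim.

Finally, take the first features of the bulk variables as data, padded with zeros. Let $\F_0$ consist of the maps $x\mapsto\beta x1\{|x|\le1\}$, $|\beta|\le1$. Under $Q_a$, the function $f_b(x):=\sum_kh_b(k)x_k$ has $\|f_b\|^2=(1-\delta1\{b=a\})/4$ for $b\in{\cal A}$. If $\Z(\F(1))<\delta/8$, minimizing $\|f_b\|_n$ identifies $a$. With $\delta$ as in (a), some $Q_a$ therefore has $\PP(\Z(\F(1))\ge\delta/8)\ge1/2$. So Case 1 of Theorem \ref{additive.thm} is sharp as well. \done

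{\bf Proof of Theorem \ref{lower.thm}(c).} Here feedback takes the place of small noise. Let $b$ be a large constant, $\phi(x):=\sign(|x|-b)$ and $\F_0^{**}:=\{\beta\phi:|\beta|\le1\}$. Write $p=2m+1$, with $m\ge b^2$. The constants in the estimates below do not depend on $b$.

The root is $U\sim{\cal N}(0,1)$. Let $s:=\sign U$. Let $\tau$ and $\iota$ be independent functions of $|U|$, with $\tau$ uniform on $\{1,\ldots,m\}$ and $\iota$ an indicator with mean $q:=b^2/m^2$. The other variables form two ordered blocks $A,A'$ of size $m$, with
$$\X_k=s\mu_k+\varepsilon_k,\qquad\varepsilon_k\sim{\cal N}(0,1).$$
Put $z_k:=\phi(\X_k)$. By choosing $\mu_k\in[b-1,b+1]$ as a function of the past, we can give $z_k$ any conditional mean, or drift, in $[-1/8,1/8]$.

If $\iota=0$, the $\tau$-th variable of each block has drift $s/8$. Every other variable has drift $-1/8$ times the sign of the sum of the earlier $z$'s in its block, omitting the $\tau$-th. If $\iota=1$, the drift is $1/8$ throughout $A$ and zero throughout $A'$. This is the first model. The second exchanges $A$ and $A'$. The two sample laws are within total variation distance $nq\le1/3$, if $n\le m^2/(3b^2)$.

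Consider the first model. Apart from the $\tau$-th ones, the $z$'s are independent of $s$ given $|U|$. Hence $\EE sz_k=(1-q)/(8m)$. In the same way $|\EE Uf|\le1/4$ for $f\in\F$, so the root has residual variance at least $1/2$.

Let $f=\beta_0\phi(U)+\sum_k\beta_kz_k$ use only variables in $S$. Conditioning on $\iota=1$ shows that $\|f\|\ge b|\sum_{k\in A}\beta_k|/(8m)-1$. A non-root variable has $\|\X_j-bs\|\le2$. Therefore
$$\|\X_j-f\|^2\ge\|\X_j\|^2-\frac{b|S\cap A'|}{4m}+\|f\|^2-6\|f\|-2\ge\|\X_j\|^2-\frac{b|S\cap A'|}{4m}-11.$$
In particular, Condition \ref{var.cond} holds.

If $S\cap A'$ is an initial segment of $A'$, take $f=\sum_{k\in S\cap A'}z_k$. A simple random walk with constant drift towards zero has bounded second moments, so $\|f\|^2\le C+qm\le C$. This $f$ attains the last lower bound up to an additive constant. Since $\|\X_j\|^2=b^2+{\cal O}(b)$,
$$\log\sigma(j|S)\ge\log\|\X_j\|-\frac{|S\cap A'|}{8bm}-\frac C{b^2},$$
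with the reverse inequality, up to $C/b^2$, for initial segments.

If $A'$ is placed first, the sum of $|S\cap A'|/m$ over the non-root variables is $(3m-1)/2$. For any order, the sum of $|S\cap(A\cup A')|/m$ is $2m-1$. So the excess scores of any order in the two models add up to at least $m/(8bp)-C/b^2$. For large $b$ this exceeds a positive constant, and the total variation bound gives the claim. \done

{\bf Proof of Theorem \ref{interpolation.thm}.} The class (\ref{sobolev.eq}) is bounded, and Kashin's theorem gives the approximation condition. Write a pair as $(U,V)$. The conditional laws of $V$ given $U$ have a common part of mass $c$. Hence $\var(g(U)+g'(V))\ge c\var g(U)$ for all $g,g'$. The triangle inequality and independence between pairs give incoherence in variance form.

All $\psi_r$ are even, so $U$ has residual variance 1 in every order, as do the isolated variables. The residual variance of $V$ is 1 if $U$ precedes it, and 2 otherwise. This gives Condition \ref{var.cond} and the formula for $\Ex$.

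Fix $j$. We fit the $j$-th data column exactly, using the other isolated columns one at a time. Let $v\in\R^n$ be the current residual and $\rho:=|v|/\sqrt n$. Initially $\rho\le2$, except with probability $e^{-cn}$. While $2^{-l}<\rho\le2^{1-l}$, put
$$N=N_l:=\bigl\lceil\min\{(4^ln)^{\alpha/(1+\alpha)},\sqrt n\}\bigr\rceil.$$
Let $H$ be the $n\times N$ matrix of the values of $\psi_1,\ldots,\psi_N$ on a fresh isolated column. Given $v$,
$$\EE|H^Tv|^2=N|v|^2,\qquad\EE|H^Tv|^4\le CN^2|v|^4,\qquad\EE\|H^TH/n-I\|_F^2\le2N^2/n\le8.$$
By the Paley--Zygmund and Markov inequalities, with probability at least $c$ we have $|H^Tv|\ge\sqrt N|v|/2$ and $\|H\|_{\rm op}^2\le Cn$. Call this a success. On a success, subtract $H\beta$ from $v$, where
$$\beta:=c_1\rho\sqrt{N/n}\;H^Tv/|H^Tv|.$$
Otherwise use the zero function for this column. For small $c_1$ we have $|\beta|\le N^{-1/(2\alpha)}$, so the fitted function is in $\F_0$, and $\rho^2$ is multiplied by at most $1-c_1N/(2n)$.

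The number of successes needed to reach $\rho\le n^{-2/\alpha}$ is thus at most
$$C\sum_{0\le l\le C\log n}n/N_l\le Cn^{1/(1+\alpha)}.$$
If $n\le cp^{1+\alpha}$ with $c$ small, $p/4$ columns supply them, except with probability $e^{-cp}$.

Now use one more column, with $N=n^4$. Then $\EE\|HH^T/N-I\|_F^2\le n^{-2}$. Except with probability $4n^{-2}$, the equation $H\beta=v$ therefore has a solution with $|\beta|\le\sqrt{2/N}\,|v|\le N^{-1/(2\alpha)}$. This fits the residual exactly. A union bound over $j$ gives $\hat\sigma_p(\pi)=0$ for all $\pi$, with probability tending to one. \done

\subsection{Proof for Section \ref{tools.sec}}

{\bf Proof of Lemma \ref{reduction.lem}.} Take an $\eta$-net ${\cal N}\subset{\cal S}$ for the metric $\|(s-s')/U\|_\infty$. By Dudley's chaining bound, replacing ${\cal S}$ by ${\cal N}$ changes each $W_n$ by at most $C\|U\|p^{b/2}\eta^{1-\alpha'}$. This is bounded if $\eta$ is a suitable negative power of $p$. Then $\ell:=\log(2|{\cal N}|)$ is at most a power of $p$.

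Given the data, consider the two Gaussian processes on ${\cal N}\cup(-{\cal N})$ that define $W_n$ and $W_m$. Their squared increments are $P_n(s-s')^2$ and $P_m(s-s')^2$. Let $\Delta$ be the largest difference between these. Symmetrization and the maximal inequality for finite classes give $\EE\Delta\le Cp^{3b}\sqrt{\ell/(n\wedge m)}$.

Add independent ${\cal N}(0,\Delta/2)$ variables to the second process and apply the Sudakov--Fernique inequality. This gives $W_n({\cal N})\le W_m({\cal N})+\sqrt{\ell\,\EE\Delta}$. The last term is bounded once $n\wedge m$ exceeds a large enough power of $p$. \done

\end{document}
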